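# Nonlinear SDE from Two Noisy Measurements per Path: Identifiability and Minimax Rates under an Unknown Error Law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the equation $dX(t)=\mu(t,X(t))dt+\sigma(t,X(t))dB(t)$, with no functional form imposed on either coefficient. Each of $n$ independent paths is measured at a fixed number of random times, possibly two, with additive errors of unknown and possibly asymmetric law. The model is identifiable if either the initial value or the error has an exponential moment, whereas finiteness of all polynomial moments is not enough. We determine the pointwise minimax rates up to constants. If $\mu$ and $\sigma^2$ have parabolic Hölder smoothness $\beta$ and $\beta+1$, the rates are $h_n^{\beta}$ and $h_n^{\beta+1}$. For ordinary smooth errors of order $\gamma$, we find $h_n=n^{-1/\max\{2\beta+2\gamma+7,\,4\gamma+3\}}$, so that not knowing the error law is free exactly when $\gamma\le\beta+2$. Over all centred errors of bounded variance, $h_n=(\log\log n/\log n)^{1/2}$.

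## 1 Introduction

A stochastic differential equation (SDE)

$$dX(t)=\mu(t,X(t))\,dt+\sigma(t,X(t))\,dB(t),\qquad t\in[0,1],\tag{1.1}$$

describes a random trajectory through its infinitesimal increments. A longitudinal study shows no such increments. It follows many subjects, visits each a few times, and records every value with an error. This paper asks whether the two bivariate functions $\mu$ and $\sigma^2$ can be recovered from such data, and how accurately.

#### Inference for SDE

One path cannot determine both functions in (1.1), which is why time-dependent models are usually given a semiparametric form (Fan et al., 2003). For stationary scalar diffusions observed without error at low frequency, Gobet, Hoffmann and Reiß (2004) obtained minimax rates from the spectral identities of Hansen, Scheinkman and Touzi (1998). Chorowski and Trabs (2016) treated random sampling times. Comte and Genon-Catalot (2020) estimated a nonlinear drift from independent, continuously observed paths.

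#### The FDA Perspective

Functional data analysis (FDA) compensates for sparsity by pooling subjects (Yao, Müller and Wang, 2005). Mohammadi, Santoro and Panaretos (2021) brought this idea to SDE. Their coefficients are unknown functions of time multiplied by known powers of the state. The mean and covariance then satisfy closed equations, and centred errors disappear once the diagonal is removed. They describe (1.1) as the model one would ideally treat.

Subsequent theory has largely kept a linear or Gaussian structure. Zhou and Müller (2023) reconstruct the dynamics of Gaussian functional snippets. Aue, Hörmann and Ofner (2026) obtain minimax rates, up to logarithms, for linear SDE with dropout and without measurement error. Ganguly, Mitra and Zhou (2025) give an algorithm for learning a nonlinear drift from sparse noisy data.

#### Errors of Unknown Law

For nonlinear coefficients the moment equations do not close, and the entire error law matters. With exact replicates this law can be recovered from the identity of Kotlarski (1967); see Li and Vuong (1998), Evdokimov and White (2012), Comte and Kappus (2015) and Capitao-Miniconi, Gassiat and Lehéricy (2024). For density estimation with symmetric errors, Delaigle, Hall and Meister (2008) found that estimating the error law affects the rate only when the errors are too smooth relative to the target. Identifiability of hidden Markov chains in discrete time is studied by Hu and Shum (2012) and Gassiat, Le Corff and Lehéricy (2020).

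In our setting no value is measured twice, and the targets are the coefficients of a differential operator. We know of no earlier convergence rate or lower bound for (1.1) under sparse sampling with an unknown error law.

### 1.1 Contributions

1. We show that two measurements per path identify (1.1), together with the initial law and the error law, under a tail condition that cannot be dropped (Theorem 1).

2. We express $\mu$ and $\sigma^2$ through two functions that can be estimated by pooling. The denominator of the formula is proved to be positive, so no rank or completeness condition is assumed (Proposition 1).

3. We prove matching upper and lower bounds (Theorems 2 and 3). The minimax rates are $h_n^\beta$ for $\mu$ and $h_n^{\beta+1}$ for $\sigma^2$, with $h_n$ as follows.

| Class containing the unknown error law | $h_n$ |
|---|---|
| ordinary smooth of order $1<\gamma\le\beta+2$ | $n^{-1/(2\beta+2\gamma+7)}$ |
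| ordinary smooth of order $\gamma>\beta+2$ | $n^{-1/(4\gamma+3)}$ |
| centred, with bounded variance | $(\log\log n/\log n)^{1/2}$ |

## 2 Model and Measurement Scheme

Let $X_1,\dots,X_n$ be independent copies of a scalar solution of (1.1). We observe the times $T_{ij}$ and the values

$$Y_{ij}=X_i(T_{ij})+U_{ij},\qquad i\le n,\quad j\le r,$$

where:

- i. the errors $U_{ij}$ are independent copies of a centred variable $U$;
- ii. the times $T_{ij}$, which we leave unordered, are i.i.d. with a positive density $g$ on $[0,1]$;
- iii. $r\ge2$ is fixed;
- iv. paths, times and errors are mutually independent.

The coefficients, the law of $X(0)$, the law of $U$ and $g$ are all unknown.

Write $a=\sigma^2$ with $\sigma\ge0$, $\langle x\rangle=(1+x^2)^{1/2}$ and $\mathcal Ff(\xi)=\int e^{\mathrm i\xi y}f(y)dy$. Let $\phi$ be the characteristic function of $U$, and let $\ell=\log\phi$ be its continuous logarithm on the interval around $0$ where $\phi\ne0$.

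For $z=(t,x)$ put $|z|=|t|^{1/2}+|x|$. For non-integer $s>0$, let $\|\cdot\|_s$ be the norm of the parabolic Hölder space $C^{s/2,s}$, abbreviated $C^s$, in which a time derivative counts as two space derivatives. Fix a non-integer $\beta>1$ and $L\ge1$.

- **C(0)** On $[0,1]\times\mathbb R$ we have $a\ge1/L$, $\|a\|_{\beta+1}\le L$ and $\|\mu/\langle x\rangle\|_\beta\le L$.
- **C(1)** $\mathbb E\exp(X(0)^2/L)\le L$.
- **C(2)** $g\ge1/L$, and $g$ has ordinary Hölder norm of order $1+\beta/2$ at most $L$.
- **C(3)** $\mathbb EU=0$ and $\mathbb EU^2\le L$.

Let $\Theta$ be the class of models satisfying C(0)–C(3). It allows deterministic starting points and linearly growing drifts. As in Gobet, Hoffmann and Reiß (2004), $a$ has one more derivative than $\mu$.

Fix an integer $p\ge(4\beta+6)(\beta+4)$. For $\gamma>1$, the class $\Theta_\gamma\subset\Theta$ is defined by the following form of ordinary smoothness (cf. Fan, 1991).

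- **C(4)** $U$ has a density bounded by $L$. For all $\xi$, we have $|\phi(\xi)|\ge L^{-1}\langle\xi\rangle^{-\gamma}$ and $|\ell^{(j)}(\xi)|\le L\langle\xi\rangle^{-j}$ for $2\le j\le p$.

After centring, the symmetric and asymmetric Laplace laws, the gamma laws with shape above one, and their convolutions satisfy C(4) for every $p$, with suitable $\gamma$ and $L$.

## 3 Methodology and Theory

### 3.1 Motivation and Strategy

#### Step 1: Replacing moments by distribution functions

In the moments $\mathbb EX(t)$ and $\mathbb E[X(s)X(t)]$ we replace $X(t)$ by $\mathbb 1\{X(t)\le x\}$. The two resulting functions solve the same linear PDE. This gives two equations for two coefficients.

#### Step 2: Learning the error law near the diagonal

For exact replicates $Y_1,Y_2$, the ratio

$$R(\xi)=\mathrm i\,\mathbb E[Y_1e^{\mathrm i\xi(Y_1-Y_2)}]\big/\mathbb E[e^{\mathrm i\xi(Y_1-Y_2)}]$$

equals $\ell'(\xi)+R(0)$. This is a known form of Kotlarski's identity (Evdokimov and White, 2012). If the measurements are a time $\delta$ apart, the motion of the path adds a bias, which is of order one when $\delta\xi^2\asymp1$. Making $\delta$ much smaller would discard too many pairs. However, the leading bias depends on $\delta\xi^2$ only, so it cancels between $(\delta,\xi)$ and $(4\delta,\xi/2)$.

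#### Step 3: Deconvolution and plug-in

We estimate the functions of Step 1 with the error law of Step 2 and solve the two equations. A further cancellation makes the estimate of $a$ one order more accurate than the derivatives from which it is computed.

### 3.2 Distribution Functions, Drift, Diffusion: Regularity and PDEs

Fix a target point $z_0=(t_0,x_0)\in(0,1)\times\mathbb R$. Put $s_0=t_0/2$ and $\mathcal S=[3t_0/4,(1+t_0)/2]\times\mathbb R$. For $j=0,1$ define

$$G_j(s,t,x)=\mathbb E\big[X(s)^j\,\mathbb 1\{X(t)\le x\}\big],\qquad F_j(t,x)=\frac1{s_0}\int_0^{s_0}G_j(s,t,x)\,ds .$$

Let $b=\frac12\partial_xa-\mu$ and $W=\partial_xF_0\,\partial_x^2F_1-\partial_xF_1\,\partial_x^2F_0$.

**Proposition 1.** *Assume C(0) and C(1). On $\mathcal S$, the functions $G_j(s,\cdot,\cdot)$, $s\le s_0$, have $C^{\beta+2}$ norm at most $C=C(\beta,L,z_0)$, and*

$$\partial_tF_j=\tfrac12a\,\partial_x^2F_j+b\,\partial_xF_j,\qquad j=0,1.\tag{3.1}$$

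*On $\mathcal S\cap\{|x-x_0|\le1\}$ we have $\partial_xF_0\ge1/C$ and $W\ge1/C$. Consequently,*

$$a=2\,\frac{\partial_xF_0\,\partial_tF_1-\partial_xF_1\,\partial_tF_0}{W},\qquad b=\frac{\partial_tF_0\,\partial_x^2F_1-\partial_tF_1\,\partial_x^2F_0}{W}.\tag{3.2}$$

Solving a forward equation for a coefficient is the idea behind the formula of Dupire (1994). Positivity of $W$ plays the role that monotonicity of the first nontrivial eigenfunction plays in the stationary theory.

### 3.3 Estimators

We use only two measurements per path, and write $(S_i,T_i)=(T_{i1},T_{i2})$. The paths are split into three equal groups, one for each stage below. We denote the size of each group by $n$, which affects only constants.

Let $m=\lceil\beta/2\rceil+1$. Choose $\kappa\in C_c^\infty((0,1))$ with integral one and vanishing moments of orders $1,\dots,m-1$. Choose $K$ with $\mathcal FK$ real, smooth, even, supported in $[-\frac14,\frac14]$ and equal to one near $0$. Put $\kappa_\delta=\delta^{-1}\kappa(\cdot/\delta)$ and $K_h=h^{-1}K(\cdot/h)$, where $h$ is a bandwidth.

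**The design.** From the first group compute a boundary-corrected kernel estimator $\hat g\ge1/L$ with the usual uniform rate $(\log n/n)^{(\beta+2)/(2\beta+6)}$. Set

$$\omega_i=\frac{\mathbb 1\{S_i\le s_0\}}{s_0\,\hat g(S_i)\,\hat g(T_i)} .$$

**The error law.** From the second group compute

$$\hat A_j(\delta,\xi)=\frac1n\sum_i\omega_i\,\kappa_\delta(T_i-S_i)\,Y_{i1}^j\,e^{\mathrm i\xi(Y_{i1}-Y_{i2})},\qquad \hat R=\mathrm i\hat A_1/\hat A_0^\dagger .$$

Here $\hat A_0^\dagger$ is the projection of $\hat A_0$ on the half-plane $\{\operatorname{Re}\ge\underline A\}$, with $\underline A=\langle\xi\rangle^{-2\gamma}/(4L^2)$. Take $\delta=c_0h^2$ for a small constant $c_0$, and define recursively

$$\hat\lambda(\xi)=\begin{cases}\hat R(\delta,\xi)-\hat R(\delta,0),&0\le\xi\le1,\\ \hat\lambda(\xi/2)+\hat R(\delta,\xi)-\hat R(4\delta,\xi/2),&1<\xi\le1/h.\end{cases}\tag{3.3}$$

Put $\tilde\ell(\xi)=\int_0^\xi\hat\lambda$ and

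$$\|f\|_*=\int_0^{1/h}\frac{|f(\xi)|}{(h\langle\xi\rangle)^{\beta+3/2}}\,\frac{d\xi}{\langle\xi\rangle}.$$

Among log-characteristic functions of laws satisfying C(3) and C(4), let $\hat\ell$ minimise $\|\hat\ell-\tilde\ell\|_*$ to within $1$. Searching a countable dense subset makes this choice measurable.

**The coefficients.** Let $J(y)=\int_{-\infty}^y\mathcal F^{-1}[\mathcal FK(h\,\cdot)e^{-\hat\ell}]$. From the third group compute

$$\hat F_j(t,x)=\frac1n\sum_i\omega_i\,Y_{i1}^j\,\kappa_{h^2}(T_i-t)\,J(x-Y_{i2}).\tag{3.4}$$

Define $\hat a$ and $\hat b$ by substituting $\hat F_j$ in (3.2), with value zero if the denominator vanishes. Finally, set

$$\hat\mu(z_0)=\frac1{2h}\sum_{l=0}^{\lceil\beta\rceil}d_l\,\hat a(t_0,x_0+lh)-\hat b(z_0),\tag{3.5}$$

where the $d_l$ satisfy $\sum_ld_lP(l)=P'(0)$ for all polynomials $P$ of degree at most $\lceil\beta\rceil$.

### 3.4 Asymptotic Theory

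**Theorem 1.** *Consider models with $\mathbb E|X(0)|<\infty$ that satisfy C(0) for some $L$.*

*(a) Suppose two such models give the same law to $(T_{11},T_{12},Y_{11},Y_{12})$. Suppose that in one of them $\mathbb Ee^{\eta|X(0)|}<\infty$ or $\mathbb Ee^{\eta|U|}<\infty$ for some $\eta>0$. Then they have the same $\mu$, $a$, initial law and error law.*

*(b) For every $r$ there are two such models, with different $\mu$ and different $a$, that give the same law to the data. In both, $X(0)$ and $U$ have moments of all orders.*

**Theorem 2.** *Let $\gamma>1$ and $h=h_n=n^{-1/\max\{2\beta+2\gamma+7,\;4\gamma+3\}}$.*

*(a) Uniformly over $\Theta_\gamma$,*

$$\hat\mu(z_0)-\mu(z_0)=O_P(h_n^\beta),\qquad\hat a(z_0)-a(z_0)=O_P(h_n^{\beta+1}).\tag{3.6}$$

*If the error law is known and we take $\hat\ell=\ell$, then (3.6) holds with $h=h_n=n^{-1/(2\beta+2\gamma+7)}$.*

*(b) Let $L\ge L_0(\beta,\gamma,p)$. For every fixed $r$ there is $c>0$ such that, for large $n$ and all estimators $\tilde\mu,\tilde a$,*

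$$\sup_{\Theta_\gamma}\mathbb P\big(|\tilde\mu-\mu(z_0)|\ge ch_n^\beta\big)\ge c,\qquad\sup_{\Theta_\gamma}\mathbb P\big(|\tilde a-a(z_0)|\ge ch_n^{\beta+1}\big)\ge c.\tag{3.7}$$

*If $\gamma\le\beta+2$, this already holds on a subclass with one fixed error law.*

Knowledge of the error law therefore improves the worst-case rate if and only if $\gamma>\beta+2$. For unknown errors of Laplace type ($\gamma=2$), the rates are always $n^{-\beta/(2\beta+11)}$ and $n^{-(\beta+1)/(2\beta+11)}$.

The next result assumes only a zero mean and a variance bound for the errors. It covers Gaussian errors, discrete errors, and errors whose characteristic function has compact support.

**Theorem 3.** *Let $h_n=(\log\log n/\log n)^{1/2}$. There are estimators satisfying (3.6) uniformly over $\Theta$. If $L\ge L_0(\beta)$, then (3.7) holds with $\Theta$ in place of $\Theta_\gamma$, for every fixed $r$.*

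The estimators in Theorem 3 extrapolate a characteristic function by polynomials. This device comes from Meister (2007) and Gassiat, Le Corff and Lehéricy (2022), who obtain rates of a similar form for densities.

**Remark.** The rates are pointwise and concern fixed $r$. The tuning uses $\beta$, $\gamma$ and $L$, and no claim is made about the cost of computing $\hat\ell$. The lower bounds do not apply to linear submodels, which can be estimated without deconvolution.

## 4 Extensions

Our rates concern scalar, uniformly elliptic equations. Identifiability needs neither restriction. In particular, it extends to equations of geometric Brownian and Cox–Ingersoll–Ross type.

**Proposition 2.** *Consider continuous weak solutions of (1.1) in $\mathbb R^d$, with continuous coefficients, integrable initial values and centred errors. Suppose two such models give the same law to two measurements and their times, and that in one of them $U$ has an exponential moment. Then the error laws agree. For each $t<1$ the laws of $X(t)$ agree, and $\mu(t,\cdot)$ and $\sigma\sigma^\top(t,\cdot)$ agree on the support of that law.*

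## Appendix

### Proofs of the Results of Section 3

Constants in $\lesssim$ and $O(\cdot)$ are uniform over the class considered, and $n$ is large. Under C(0) and C(1), Gronwall's inequality and the boundedness of $\sigma$ show that $\sup_t|X(t)|$ is uniformly sub-Gaussian.

We use three classical facts about uniformly parabolic equations.

- **(P1)** Under C(0), a locally finite signed measure that solves $\partial_tv=\frac12\partial_x^2(av)-\partial_x(\mu v)$ in distributions on an open strip has a continuous density. This density satisfies $\partial_xv\in L^q_{\rm loc}$ for all $q<\infty$ (Bogachev, Krylov and Röckner, 2001, §3).
- **(P2)** Let $w$ be a strong solution of $\partial_tw=\frac12a\,\partial_x^2w+b\,\partial_xw$ on a cylinder, with $a$ and $b$ bounded in $C^\beta$. Then $\|w\|_{\beta+2}\lesssim\sup|w|$ on any smaller interior cylinder (Ladyženskaja, Solonnikov and Ural'ceva, 1968, §§III.12 and IV.10).
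- **(P3)** Let $w\ge0$ be a classical solution, on a strip, of a homogeneous linear parabolic equation with locally bounded coefficients. If $w$ vanishes at an interior point, it vanishes at all earlier times (Friedman, 1964, Ch. 2).

**Proof of Proposition 1.**

*I. Equation and regularity.* Fix $s$. By Itô's formula, the measure $\mathbb E[X(s)^j;X(t)\in dx]\,dt$ solves the equation in (P1) for $t>s$. Call its density $v_j=\partial_xG_j$. Itô's formula for the test functions $x\mapsto\int_x^\infty f$, $f\in C_c^\infty$, gives

$$\partial_tG_j=\tfrac12\partial_x(av_j)-\mu v_j=\tfrac12a\,\partial_x^2G_j+b\,\partial_xG_j .$$

For $s\le s_0$ and $(t,x)\in\mathcal S$, rescale a cylinder of radius $c/\langle x\rangle$ around $(t,x)$ to unit size. The rescaled coefficients are bounded in $C^\beta$. On this cylinder $G_j$ differs from a constant by $O(e^{-cx^2})$. Apply (P2) to the difference. The Gaussian factor absorbs the powers of $\langle x\rangle$ caused by rescaling, which gives the $C^{\beta+2}$ bound on $\mathcal S$. Averaging over $s$ gives (3.1).

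*II. Positivity.* Since $\beta>1$, the density $v_0$ is a classical solution of a parabolic equation with locally bounded coefficients. By (P3), $v_0>0$. Fix $s>0$ and put $u=v_1/v_0=\mathbb E[X(s)\mid X(t)=x]$. Then

$$\partial_tu=\tfrac12a\,\partial_x^2u+\big(\partial_x(av_0)/v_0-\mu\big)\partial_xu,\tag{A.1}$$

so $u$ is locally $C^{\beta+2}$ by (P2).

We use the path-exchange argument of Karlin and McGregor (1959). Let $X'$ be an independent copy of $X$, and let the interval $I$ lie to the left of the interval $I'$. Then

$$\int_I\!\int_{I'}v_0(t,x)v_0(t,y)\{u(t,y)-u(t,x)\}\,dy\,dx=\mathbb E\big[X'(s)-X(s);\,X(t)\in I,\,X'(t)\in I'\big].$$

Suppose the paths meet during $[s,t]$, and exchange their pasts up to the first such meeting. By the strong Markov property this preserves the joint law. It reverses the sign of $X'(s)-X(s)$ and leaves the endpoints unchanged, so this event contributes zero. If the paths do not meet, their order is preserved and the integrand is nonnegative. Hence $\partial_xu\ge0$.

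Differentiate (A.1) in $x$ and apply (P3). If $\partial_xu$ vanished at some point, then $\mathbb E[X(s)\mid X(t)]$ would be constant for all $t$ slightly larger than $s$. Letting $t\downarrow s$ in $\operatorname{Cov}(X(s),X(t))=0$ would give $\operatorname{Var}X(s)=0$. This is impossible, because $X(s)$ has a density. So $\partial_xu>0$. Since $W$ is the average over $s$ of $v_0^2\,\partial_xu$, it is positive.

*III. Uniformity.* Any sequence of models satisfying C(0) and C(1) has a subsequence whose coefficients converge locally uniformly and whose initial laws converge weakly. The limit satisfies the same conditions, and the path laws converge weakly (Stroock and Varadhan, 1979, §11.1). Thus the $F_j$ converge pointwise. By Step I, their first two space derivatives converge locally uniformly. Applying Step II to the limit shows that $\partial_xF_0$ and $W$ cannot tend to zero on a compact set. Formula (3.2) is Cramer's rule. ∎

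One construction underlies three of the negative results.

**Lemma 1.** *Let $Z=Z(0)+B$, where $Z(0)$ has characteristic function $\phi_0$. For large $k$ put $\varepsilon=k^{-\beta-2}$ and*

$$X^\pm=\Phi_\pm(Z),\qquad\Phi_\pm(y)=y\pm\varepsilon\sin\big(k(y-x_0)+\pi/4\big).$$

*These processes solve (1.1), and C(0) holds with $L$ depending only on $\beta$. Moreover,*

$$|\mu^+-\mu^-|(z_0)\asymp k^{-\beta},\qquad|a^+-a^-|(z_0)\asymp k^{-\beta-1}.$$

*The characteristic function of $(X^\pm(t_j))_{j\le r}$ is*

$$\Gamma_\pm(\xi)=\sum_{l\in\mathbb Z}(\pm1)^lC_l(\xi)\,\phi_0(w_l),\qquad w_l=\xi_1+\dots+\xi_r+lk,\tag{A.2}$$

*where $|C_l|\le1$. Let $\Gamma_B$ be the characteristic function of $(B(t_j))_{j\le r}$. For each multi-index $\alpha$,*

$$|\partial^\alpha C_l|\lesssim\min\{1,(\varepsilon k)^{|l|}e^{|\xi|_1/k}\},\qquad|\partial^\alpha(C_l-\mathbb 1_{l=0}\Gamma_B)|\lesssim\varepsilon(1+|\xi|_1).\tag{A.3}$$

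*Proof.* Itô's formula gives $a^\pm=(\Phi_\pm')^2\circ\Phi_\pm^{-1}$ and $\mu^\pm=\frac12\Phi_\pm''\circ\Phi_\pm^{-1}$. Both $(a^\pm-1)/(\varepsilon k)$ and $\mu^\pm/(\varepsilon k^2)$ are functions of $kx$ with uniformly bounded derivatives of each order. This gives C(0). The separation follows from $\Phi_\pm^{-1}(x_0)=x_0+O(\varepsilon)$.

Let $C_l(\xi)$ be the Fourier coefficients of the $2\pi$-periodic entire function

$$\vartheta\mapsto\mathbb E\exp\Big(\mathrm i\sum_j\xi_j\big\{B(t_j)+\varepsilon\sin\big(\vartheta+k(B(t_j)-x_0)+\pi/4\big)\big\}\Big).$$

Condition on $Z(0)$ and evaluate at $\vartheta=kZ(0)$ and $\vartheta=kZ(0)+\pi$ to obtain (A.2). The bounds by constants follow from the moments of $B$. Shifting the contour to $|\operatorname{Im}\vartheta|=\log(1/(\varepsilon k))$, where $\varepsilon|\sin(\cdot)|\le1/k$, gives the rest of the first bound. The second bound follows by comparison with $\varepsilon=0$. ∎

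**Proof of Theorem 1.**

(a) The data determine

$$\psi_{s,t}(\xi_1,\xi_2)=\phi(\xi_1)\phi(\xi_2)\,\mathbb Ee^{\mathrm i\xi_1X(s)+\mathrm i\xi_2X(t)}$$

for almost all $(s,t)$, and hence for all $(s,t)$ by continuity. For small $\xi$,

$$\partial_1\log\psi_{0,0}(\xi,-\xi)-\partial_1\log\psi_{0,0}(0,0)=\ell'(\xi).\tag{A.4}$$

So the characteristic functions of $U$, and then those of $(X(s),X(t))$, agree near the origin in the two models.

A law with an exponential moment is determined, among all laws, by its characteristic function near the origin. That function is also nonzero almost everywhere. If $X(0)$ has an exponential moment, then so does $(X(s),X(t))$, by Gronwall's inequality. Under either hypothesis, therefore, one of the two laws is determined, and the other follows by division.

For bounded continuous $f_1$ and $f_2\in C_c^2$, Itô's formula gives

$$\lim_{t\downarrow s}\frac{\mathbb E\big[f_1(X(s))\{f_2(X(t))-f_2(X(s))\}\big]}{t-s}=\mathbb E\big[\{f_1\cdot(\tfrac12af_2''+\mu f_2')\}(s,X(s))\big].\tag{A.5}$$

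This determines $a(s,\cdot)$ and $\mu(s,\cdot)$ on the support of $X(s)$. For $0<s<1$ the support is $\mathbb R$, by Step II above applied conditionally on $X(0)$. Continuity covers $s\in\{0,1\}$.

(b) In Lemma 1, give $Z(0)$ and $U$ an even Schwartz density whose Fourier transform is supported in $[-1,1]$, and take $k>r+1$ large. Where $\prod_j\phi(\xi_j)\ne0$, only the term $l=0$ of (A.2) is nonzero. The two laws of the data coincide. ∎

The proof of Theorem 2(a) has four parts. Lemma 2 describes the bias near the diagonal, and Lemma 3 bounds the error of $\tilde\ell$. Lemma 4 shows that deconvolving with $\hat\ell$ amounts to smoothing with a kernel of high order. Lemma 5 treats the plug-in step.

In that proof $h\ge n^{-1/(2\beta+9)}$ and $\frac{\beta+2}{2\beta+6}>\frac{\beta+3}{2\beta+9}$. So, with probability tending to one,

$$\varpi(s,t):=\frac{g(s)g(t)}{\hat g(s)\hat g(t)}=1+O(h^{\beta+3})\quad\text{uniformly.}\tag{A.6}$$

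We condition on the first group and work on this event.

**Lemma 2.** *For $\delta\le1/2$ and $\delta\langle\xi\rangle^2\le1$, uniformly in $s\le s_0$ and $j=0,1$,*

$$\int\kappa_\delta(\Delta)\,\mathbb E\Big[X(s)^j\big\{e^{\mathrm i\xi(X(s)-X(s+\Delta))}-e^{-a(s,X(s))\xi^2\Delta/2}\big\}\Big]d\Delta=O\big(\delta^{1+\beta/2}\langle\xi\rangle^{\beta+1}\big).$$

*Proof.* Condition on $X(s)=x$. Constants may grow polynomially in $|x|$, which is harmless after taking expectations. Put $Z_\tau=X(s+\tau)-x$ and $a_0=a(s,x)$. Then $\mathbb E|Z_\tau|^q\lesssim\tau^{q/2}$ for each $q>0$.

Let $\mu^\circ(\tau,y)$ and $a^\circ(\tau,y)$ be the Taylor polynomials at $(s,x)$, of parabolic degrees below $\beta$ and $\beta+1$. Define

$$f_l=\big(\partial_\tau+\mu^\circ\partial_y+\tfrac12a^\circ\partial_y^2\big)^le^{-\mathrm i\xi y}.$$

Then $e^{\mathrm i\xi y}f_l$ is a polynomial in $(\tau,y,\xi)$ whose term of highest degree in $\xi$ is $(-a^\circ\xi^2/2)^l$. For $\Delta\le\delta$, Itô's formula gives

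$$\mathbb Ef_l(\Delta,Z_\Delta)=f_l(0,0)+\int_0^\Delta\mathbb Ef_{l+1}(\tau,Z_\tau)\,d\tau+O\big(\langle\xi\rangle^{2l+1}\Delta^{1+\beta/2}\big).$$

Indeed, the two Taylor remainders contribute $\langle\xi\rangle^{2l+1}\tau^{\beta/2}+\langle\xi\rangle^{2l+2}\tau^{(\beta+1)/2}$ to the integrand, and $\tau\langle\xi\rangle^2\le1$. Iterating,

$$\mathbb Ee^{-\mathrm i\xi Z_\Delta}=\sum_{l<m}f_l(0,0)\frac{\Delta^l}{l!}+\int_0^\Delta\frac{(\Delta-\tau)^{m-1}}{(m-1)!}\,\mathbb Ef_m(\tau,Z_\tau)\,d\tau+O\big(\langle\xi\rangle\Delta^{1+\beta/2}\big).$$

Since $\sigma$ is Lipschitz, $\mathbb E|Z_\tau-\sqrt{a_0}\,(B(s+\tau)-B(s))|\lesssim\tau$. Also $a^\circ(\tau,Z_\tau)-a_0$ is $O(\sqrt\tau)$ in every $L^q$. Hence

$$\mathbb Ef_m(\tau,Z_\tau)=(-a_0\xi^2/2)^me^{-a_0\xi^2\tau/2}+O(\langle\xi\rangle^{2m-1}).$$

Subtract Taylor's formula for $e^{-a_0\xi^2\Delta/2}$. What remains is a polynomial in $\Delta$ of degree below $m$ with no constant term, plus $O(\langle\xi\rangle\delta^{1+\beta/2}+\delta^m\langle\xi\rangle^{2m-1})$. The kernel annihilates the polynomial. The claim follows from $2m\ge\beta+2$. ∎

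**Lemma 3.** *Under the conditions of Theorem 2, $\mathbb E\|\tilde\ell-\ell\|_*\lesssim1$. Hence $\|\hat\ell-\ell\|_*=O_P(1)$.*

*Proof.* It suffices to show that

$$\mathbb E|\tilde\ell(\zeta)-\ell(\zeta)|\lesssim(h\langle\zeta\rangle)^{\beta+2},\qquad0\le\zeta\le1/h.\tag{A.7}$$

*I. Bias.* Let $\delta'\in\{\delta,4\delta\}$ and $A_j=\mathbb E\hat A_j(\delta',\xi)$. By independence, $A_0=|\phi|^2\Psi_0$ and $A_1=|\phi|^2(\Psi_1-\mathrm i\ell'\Psi_0)$, where

$$\Psi_j=\frac1{s_0}\int_0^{s_0}\!\!\int\varpi(s,s+\Delta)\,\kappa_{\delta'}(\Delta)\,\mathbb E\big[X(s)^je^{\mathrm i\xi(X(s)-X(s+\Delta))}\big]d\Delta\,ds .$$

By (A.6) and Lemma 2, $\Psi_j=\Lambda_j(\delta'\xi^2)+O(h^{\beta+2}\langle\xi\rangle^{\beta+1})$, where

$$\Lambda_j(y)=\frac1{s_0}\int_0^{s_0}\!\!\int\kappa(\tau)\,\mathbb E\big[X(s)^je^{-a(s,X(s))y\tau/2}\big]d\tau\,ds=\Lambda_j(0)+O(y^m).$$

As $\Lambda_0(0)=1$, a small $c_0$ ensures $\operatorname{Re}\Psi_0\ge1/2$ for $|\xi|\le1/h$. Then $\operatorname{Re}A_0\ge2\underline A$. The ratio $R=\mathrm iA_1/A_0$ satisfies

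$$R(\delta',\xi)=\ell'(\xi)+\mathrm i(\Lambda_1/\Lambda_0)(\delta'\xi^2)+O(h^{\beta+2}\langle\xi\rangle^{\beta+1}).$$

It is bounded, because $\ell'(0)=0$ and $\ell''$ is integrable.

Define $\lambda$ by (3.3) with $R$ in place of $\hat R$. For $\xi\le1$ we get $\lambda-\ell'=O(h^{\beta+2})$. For $\xi>1$ the terms $\Lambda_1/\Lambda_0$ cancel exactly. Summing a geometric series gives $\lambda(\xi)-\ell'(\xi)=O(h^{\beta+2}\langle\xi\rangle^{\beta+1})$. The integral of this over $[0,\zeta]$ is within the bound (A.7).

*II. Fluctuation.* Put $E_j=\hat A_j-A_j$, so that $\mathbb E|E_j|^2\lesssim(nh^2)^{-1}$. The projection satisfies $|\hat A_0^\dagger-A_0|\le|E_0|$. It is active only if $|E_0|\ge\underline A$, so $|\hat A_0^\dagger-\hat A_0|\le|E_0|^2/\underline A$. Therefore

$$\hat R-R=\frac{\mathrm iE_1-RE_0}{A_0}+O\big(\langle\xi\rangle^{4\gamma}(|E_0|^2+|E_1|^2)\big).\tag{A.8}$$

For a deterministic function $f$, the integral $\int fE_j\,d\xi$ is the centred average of the variables $\omega_i\kappa_{\delta'}(T_i-S_i)Y_{i1}^j\,\mathcal Ff(Y_{i1}-Y_{i2})$. Integrate first over $U_{i2}$, whose density is bounded. Plancherel's identity then bounds the variance by $C\|f\|_2^2/(nh^2)$.

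Set $e(\zeta)=\langle\zeta\rangle^{2\gamma+1/2}n^{-1/2}h^{-1}$. For any interval $I\subset[0,\zeta]$, it follows that

$$\mathbb E\Big|\int_I(\hat R-R)(\delta',\xi)\,d\xi\Big|\lesssim e(\zeta)+e(\zeta)^2 .$$

The ratio $e(\zeta)/(h\langle\zeta\rangle)^{\beta+2}$ is monotone in $\zeta$. At $\zeta=0$ it is $n^{-1/2}h^{-\beta-3}\le1$. At $\zeta=1/h$ it is of order $(nh^{4\gamma+3})^{-1/2}\le1$. So $e(\zeta)\lesssim(h\langle\zeta\rangle)^{\beta+2}\lesssim1$.

Now unroll (3.3). The $l$-th difference, $\hat R(\delta,2^{-l}\xi)-\hat R(4\delta,2^{-l-1}\xi)$, is present when $\xi>2^l$. Its contribution to $\mathbb E|\int_0^\zeta(\hat\lambda-\lambda)|$ is at most $C2^le(2^{-l}\zeta)\lesssim2^{-l(2\gamma-1/2)}e(\zeta)$, which is summable in $l$. The two terminal terms have arguments in $[0,1]$. By (A.8) they contribute $O(\zeta n^{-1/2}h^{-1})=O(e(\zeta))$. This proves (A.7). ∎

**Lemma 4.** *If $\|\hat\ell-\ell\|_*\le M$, then $K^*=\mathcal F^{-1}[\mathcal FK(h\,\cdot)e^{\ell-\hat\ell}]$ has integral one. With constants depending on $M$,*

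$$\Big|\int y^jK^*(y)\,dy\Big|\lesssim h^{\beta+1}\quad(1\le j<\beta+1),\qquad\int|y|^s|K^*(y)|\,dy\lesssim h^s\quad(0\le s\le\beta+1).\tag{A.9}$$

*Proof.* For dyadic $\nu\in[1,1/(2h)]$, consider $f_\nu=(\ell-\hat\ell)(\nu\,\cdot)$ on $\{\frac12\le|\xi|\le2\}$, or on $[-2,2]$ when $\nu=1$. Then $\|f_\nu\|_{L^1}\lesssim(h\nu)^{\beta+3/2}$, and C(4) gives $\|f_\nu^{(p)}\|_\infty\lesssim1$.

Put $q=\lceil\beta\rceil+2$. The Gagliardo–Nirenberg inequality and the choice of $p$ give

$$\max_{j\le q}\|f_\nu^{(j)}\|_\infty\lesssim(h\nu)^{(\beta+3/2)(p-q)/(p+1)}\le(h\nu)^{\beta+5/4}.$$

The same bound holds for $e^{f_\nu}-1$. A smooth dyadic partition of unity in frequency therefore yields

$$K^*-K_h=\sum_\nu D_\nu,\qquad|D_\nu(y)|\lesssim(h\nu)^{\beta+5/4}\,\nu\langle\nu y\rangle^{-q}.$$

As $q>\beta+2$, we get $\sum_\nu\int|y|^s|D_\nu|\lesssim\sum_\nu(h\nu)^{\beta+5/4}\nu^{-s}\lesssim h^s$. Up to unimodular factors, the moments of $K^*$ are the derivatives of $e^{f_1}$ at zero. The zeroth equals one, and the others in (A.9) are $O(h^{\beta+5/4})$. ∎

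Given such a kernel, write

$$\mathcal Kw(t,x)=\iint\kappa_{h^2}(t'-t)\,K^*(x-y)\,w(t',y)\,dy\,dt' .$$

**Lemma 5.** *Assume C(0) and C(1), and let $K^*$ have integral one and satisfy (A.9). Suppose that, at each point $z$ used in (3.5),*

$$\mathsf D\hat F_j(z)-\mathcal K\mathsf DF_j(z)=O(h^{\beta+1}),\qquad\mathsf D\in\{\partial_t,\partial_x,\partial_x^2\},\quad j=0,1.\tag{A.10}$$

*Then, for small $h$, $\hat a(z_0)-a(z_0)=O(h^{\beta+1})$ and $\hat\mu(z_0)-\mu(z_0)=O(h^\beta)$.*

*Proof.* Say that $w$ has *order $s$* if, near $z$, it is within $C|z'-z|^s$ of a polynomial of parabolic degree below $s$ with bounded coefficients. If $w$ is bounded on $\mathcal S$, this inequality extends to all $z'\in\mathcal S$. In that case (A.9) and the moments of $\kappa$ give

$$\mathcal Kw(z)-w(z)=O(h^s),\qquad s\le\beta+1.$$

Products preserve order. Moreover, a function of order $\beta+1$ that vanishes at $z$, multiplied by a function of order $\beta$, has order $\beta+1$.

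Each $\mathsf DF_j$ has order $\beta$. So (A.10) and $W\ge1/C$ give $(\hat a,\hat b)(z)=(a,b)(z)+O(h^\beta)$.

To improve the bound for $\hat a$, put $v_0=\partial_xF_0$, $u=\partial_xF_1/v_0$ and $H=F_1-u(z)F_0$. The function $u$ solves (A.1), so by (P2) it is bounded in $C^{\beta+2}$ near $z$. The rules above show, in turn, that

$$\partial_xH=(u-u(z))v_0,\qquad\partial_x^2H=v_0\,\partial_xu+(u-u(z))\,\partial_xv_0,\qquad\partial_tH=\tfrac12a\,\partial_x^2H+b\,\partial_xH$$

all have order $\beta+1$. Thus $\hat H=\hat F_1-u(z)\hat F_0$ satisfies $\mathsf D\hat H(z)=\mathsf DH(z)+O(h^{\beta+1})$.

By construction, $\partial_t\hat H=\frac12\hat a\,\partial_x^2\hat H+\hat b\,\partial_x\hat H$ at $z$. Since $\partial_xH(z)=0$ and $\partial_x^2H(z)=W(z)/v_0(z)\gtrsim1$, we obtain $\hat a(z)=a(z)+O(h^{\beta+1})$.

Finally, the finite difference in (3.5), applied to $a$, equals $\frac12\partial_xa(z_0)+O(h^\beta)$. The bound for $\hat\mu$ follows. ∎

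**Proof of Theorem 2(a).** Condition on the first two groups, on the event where (A.6) holds and $\|\hat\ell-\ell\|_*\le M$. By Lemma 3, its probability is arbitrarily close to one when $M$ is large. Since $U_{i1}$ is centred and independent of $U_{i2}$,

$$\mathbb E\hat F_j(t,x)=\frac1{s_0}\int_0^{s_0}\!\!\int\varpi(s,t')\,\kappa_{h^2}(t'-t)\,\big(K^**G_j(s,t',\cdot)\big)(x)\,dt'\,ds .$$

Replacing $\varpi$ by one gives $\mathcal KF_j$. By Proposition 1 and Lemma 4, this replacement changes each derivative in (A.10) by $O(h^{\beta+3}h^{-2})$.

Plancherel's identity and C(4), applied to $\hat\ell$, give

$$\|J'\|_2^2+\|J''\|_2^2\lesssim h^{-2\gamma-3},\qquad\|J-\mathbb 1_{[0,\infty)}\|_2^2\lesssim h^{1-2\gamma}.$$

The squared $L^2$ norms of $\kappa_{h^2}$ and of its derivative are of orders $h^{-2}$ and $h^{-6}$. Integrating first over $U_{i2}$, we find

$$\operatorname{Var}\big(\mathsf D\hat F_j(z)\big)\lesssim n^{-1}h^{-2\gamma-5}\le h^{2\beta+2}.$$

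So (A.10) holds in probability, and Lemma 5 gives (3.6). If $\hat\ell=\ell$, then $K^*=K_h$ and Lemma 3 is not needed. That lemma was the only place where $nh^{4\gamma+3}\ge1$ was used. ∎

For the lower bounds we take $g$ uniform and use Le Cam's two-point method (Tsybakov, 2009, §2.4). Suppose the laws of the data from one path, under two models, have $\chi^2$ divergence or total variation distance $O(1/n)$. Then every estimator errs by at least half the separation with probability bounded away from zero, under one of the models. We order the times, $t_1<\dots<t_r$, and write $\mathbb E_T$ for expectation over them.

**Proof of Theorem 2(b).**

*I. Reduction to characteristic functions.* Let $\phi_{\rm St}$ be the characteristic function of the density proportional to $\langle y\rangle^{-2p}$. It is positive, of class $C^{2p-2}$, and equal to a polynomial in $|\xi|$ times $e^{-|\xi|}$. Since $\langle\xi\rangle^{-\gamma}$ is the characteristic function of a symmetrised gamma law,

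$$\phi_\circ(\xi)=\tfrac12\langle\xi\rangle^{-\gamma}\big(1+\phi_{\rm St}(\xi)\big)$$

is the characteristic function of a density $f_\circ\gtrsim\langle y\rangle^{-2p}$. It satisfies C(3) and C(4) for large $L$.

The model labelled $+$ will have this error law. Given the times, its data then have density at least $c\prod_j\langle y_j\rangle^{-2p}$. Let $\psi_\pm$ be the conditional characteristic functions of the data. By Plancherel's identity,

$$\chi^2\lesssim\sum_{\alpha\in\{0,\dots,p\}^r}\mathbb E_T\int_{\mathbb R^r}|\partial^\alpha(\psi_+-\psi_-)|^2\,d\xi.\tag{A.11}$$

We shall use $|\phi_\circ^{(j)}|\lesssim\langle\xi\rangle^{-\gamma}$ for $j\le p$.

*II. The case $\gamma\le\beta+2$.* Let $h=n^{-1/(2\beta+2\gamma+7)}$ and $\epsilon=h^{\beta+1}$. Put

$$\rho(t,x)=\rho_1\big((t-t_0)/h^2\big)\,\rho_2\big((x-x_0)/h\big).$$

Here $\rho_1\in C_c^\infty((-1,1))$, and $\rho_2$ is a real Schwartz function with Fourier transform supported in $\{1\le|w|\le2\}$. We require $|\rho|\le1$ and $\rho_1(0)\rho_2(0)\rho_2'(0)\ne0$.

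Take $a^\pm=1\pm\epsilon\rho$ and $\mu^\pm=\frac12\partial_xa^\pm$. In both models let $X(0)\sim N(0,1)$ and let the errors have density $f_\circ$. The models belong to $\Theta_\gamma$ and have the required separations.

*Expansion in $\epsilon$.* Fix the times and $\xi\in\mathbb R^r$. Let $\Gamma^\epsilon$ be the characteristic function of $(X(t_j))_j$ when $a=1+\epsilon\rho$. Let $v^\epsilon(t,\cdot)$ be the density of

$$\mathbb E\Big[\exp\Big(\mathrm i\sum_{t_j\le t}\xi_jX(t_j)\Big);\,X(t)\in dx\Big].$$

Between observation times it solves $\partial_tv=\frac12\partial_x((1+\epsilon\rho)\partial_xv)$. At $t_j$ it is multiplied by $e^{\mathrm i\xi_jx}$. Put

$$\Sigma_t=\sum_{t_j>t}\xi_j,\qquad u(t,x)=\exp\Big(\mathrm i\Sigma_tx-\tfrac12\int_t^1\Sigma_s^2\,ds\Big).$$

The function $t\mapsto\int v^\epsilon u\,dx$ is continuous and runs from $\Gamma^0$ to $\Gamma^\epsilon$. Differentiating it gives

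$$\Gamma^\epsilon-\Gamma^0=-\frac\epsilon2\iint\rho\,\partial_xv^\epsilon\,\partial_xu\,dx\,dt .$$

For $f\in L^2([0,1]\times\mathbb R)$ set $\mathcal Tf=\partial_xq$, where $\partial_tq=\frac12\partial_x^2q+\frac12\partial_xf$, $q(0)=0$, and $q$ undergoes the same multiplications. These multiplications preserve the $L^2$ norm. Between them,

$$\frac d{dt}\|q\|_2^2=-\|\partial_xq\|_2^2-\operatorname{Re}\int f\,\overline{\partial_xq}\,dx .$$

Hence $\|\mathcal T\|\le1$. The same identity with $f=0$ gives $\|\partial_xv^0\|_{L^2}\le1$.

Since $\partial_xv^\epsilon=\partial_xv^0+\epsilon\mathcal T(\rho\,\partial_xv^\epsilon)$, we can expand in a Neumann series. The even powers of $\epsilon$ cancel in the difference, so

$$\Gamma^\epsilon-\Gamma^{-\epsilon}=2\epsilon\dot\Gamma+\mathcal R,\qquad\dot\Gamma=\tfrac12\iint v^0\,\partial_x(\rho\,\partial_xu),\qquad|\mathcal R|\lesssim\epsilon^3\|\rho\,\partial_xu\|_{L^2}.$$

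*The linear term.* Write $\rho(t,x)=\int\tilde\rho(t,w)e^{\mathrm iwx}dw$. Then $|\tilde\rho|\lesssim h$, and $\tilde\rho$ vanishes unless $|t-t_0|\le h^2$ and $|w|\ge1/h$. A Gaussian computation gives

$$\dot\Gamma=-\tfrac12\iint\tilde\rho(t,w)\,\Sigma_t(\Sigma_t+w)\,e^{-Q/2}\,dw\,dt,$$

$$Q=(\Sigma_0+w)^2+\int_0^t(\Sigma_s+w)^2ds+\int_t^1\Sigma_s^2\,ds .$$

The form $Q$ is nonnegative and quadratic in $(\xi,w)$, with bounded coefficients. So each $\xi$-derivative of the integrand is $O(h\langle\Sigma_t\rangle\langle\Sigma_t+w\rangle e^{-Q/4})$.

On the event $t_j<t<t_{j+1}$, the value $\Sigma_t$ does not depend on the times, and

$$Q\ge(\Sigma_0+w)^2+(t-t_j)(\Sigma_t+w)^2+(t_{j+1}-t)\Sigma_t^2 .$$

The times have a bounded joint density, and

$$\int_0^1\langle y\rangle^2e^{-sy^2/2}\,ds\lesssim1\quad\text{uniformly in }y.\tag{A.12}$$

For fixed $(t,w)$, each derivative of the integrand therefore has $L^2(\mathbb E_T)$ norm $O(he^{-(\Sigma_0+w)^2/8})$. The two end intervals obey the same bound: for $t<t_1$ the factor $\langle\Sigma_0+w\rangle$ is absorbed by the Gaussian, and for $t>t_r$ the integrand vanishes. Minkowski's inequality now gives, for each $\alpha$,

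$$\mathbb E_T|\partial^\alpha\dot\Gamma|^2\lesssim h^6\big(\mathbb 1\{|\Sigma_0|\ge1/(2h)\}+e^{-c/h^2}\big).\tag{A.13}$$

The integral of $\prod_j\langle\xi_j\rangle^{-2\gamma}$ over $\{|\Sigma_0|\ge1/(2h)\}$ is $O(h^{2\gamma-1})$. So the linear term contributes $O(\epsilon^2h^{2\gamma+5})=O(1/n)$ to (A.11).

*The remainder.* By (A.12), $\mathbb E_T|\partial_xu(t,x)|^2\lesssim1$. Hence $\mathbb E_T|\mathcal R|^2\lesssim\epsilon^6h^3=h^{6\beta+9}$, uniformly in $\xi$. Each derivative of $\mathcal R$ is bounded in $L^2(\mathbb E_T)$, by (A.13) and the moments of $X$. On every unit cube, Sobolev interpolation and Hölder's inequality therefore give

$$\mathbb E_T\|\mathcal R\|_{H^{rp}}^2\lesssim h^{6\beta+9-\eta}\quad\text{for any fixed }\eta>0 .$$

Sum over the cubes with the weight $\prod_j\langle\xi_j\rangle^{-2\gamma}$. The result is $O(1/n)$ for small $\eta$, because $6\beta+9>4\beta+11\ge2\beta+2\gamma+7$.

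*III. The case $\gamma>\beta+2$.* Use Lemma 1 with $k=n^{1/(4\gamma+3)}$ and $Z(0)\sim N(0,1)$. We hide the signs $(-1)^l$ in (A.2) in the phase of the error law.

Fix an integer $l_0\ge\gamma+1$. Choose a real odd $\theta\in C_c^\infty$ that equals $l$ on $[l-\frac14,l+\frac14]$ for all integers $|l|\le l_0$. Give the errors of model $-$ the characteristic function

$$\phi_\circ(\xi)\,e^{\mathrm i\pi\theta(\xi/k)} .$$

Its difference from $\phi_\circ$ is Hermitian, is supported where $|\xi|\asymp k$, and has $j$-th derivative $O(k^{-\gamma-j})$ for each $j$. The inverse transform of the difference is thus real and $O(k^{1-\gamma}\langle ky\rangle^{-2p})$, which is uniformly $o(f_\circ)$. So we have defined a probability density. It satisfies C(3) and C(4) with $L$ independent of $k$.

By (A.2), $\psi_--\psi_+=\sum_lD_l$, where

$$D_l=\prod_j\phi_\circ(\xi_j)\;C_l(\xi)\,e^{-w_l^2/2}\,\big(e^{\mathrm i\pi\Xi_l}-1\big),\qquad\Xi_l=l+\sum_j\theta(\xi_j/k).$$

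The terms with $|w_l|\ge k/8$ contribute $O(e^{-ck^2})$ to (A.11). For each $\xi$, at most one $l$ has $|w_l|<k/8$, and we now consider that $l$. Relabel the coordinates so that $|\xi_1|\ge|\xi_2|\ge\cdots$.

Suppose first that $|\xi_2|<k/(8r)$. Then $|\xi_1+lk|<k/4$. If $|l|\le l_0$, then $\Xi_l$ vanishes near $\xi$. If $|l|>l_0$, then (A.3) and $|\xi|_1\le k(|l|+1)$ give $|\partial^\alpha C_l|\lesssim k^{-2l_0}$. This region contributes $O(k^{-4l_0})=O(1/n)$.

Suppose next that $|\xi_2|\ge k/(8r)$. If $l\ne0$, then (A.3) and $\beta>1$ give $|\partial^\alpha C_l|\lesssim k^{-3}|\xi_1|$. If $l=0$, we use two bounds. First, $\theta$ is odd and smooth, so

$$\big|\partial^\alpha(e^{\mathrm i\pi\Xi_0}-1)\big|\lesssim k^{-1}\Big(1+|w_0|+\sum_{j\ge3}|\xi_j|\Big).$$

Second, $\Gamma_B=\exp(-\frac12\int_0^1\Sigma_s^2ds)$, and $|\Sigma_s|\ge|\xi_1|/2$ on one of the two gaps adjacent to the time that carries $\xi_1$. Hence $\mathbb E_T|\partial^\alpha\Gamma_B|^2\lesssim k^{-2}$ by (A.12). By (A.3), $\mathbb E_T|\partial^\alpha C_0|^2\lesssim k^{-4}\xi_1^2$.

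For every $l$ we thus have, in this region,

$$\mathbb E_T|\partial^\alpha D_l|^2\lesssim k^{-6}\,|\xi_1|^{2-2\gamma}\,|\xi_2|^{-2\gamma}\,e^{-w_l^2/2}\prod_{j\ge3}\langle\xi_j\rangle^{2-2\gamma}.$$

The sum $\sum_le^{-w_l^2/2}$ is $k$-periodic in $\xi_2$, with integral $\sqrt{2\pi}$ over a period. Integration in $\xi_2$ therefore gives $O(k^{-2\gamma})$. Integration in $\xi_1$ gives $O(k^{3-2\gamma})$, and the other integrals are finite. So $\chi^2\lesssim k^{-4\gamma-3}=1/n$. Lemma 1 supplies the separations. ∎

**Proof of Theorem 3.**

*I. Upper bound.* On $I=[-L^{-1/2},L^{-1/2}]$ we have $|\phi|\ge1/2$, and $\ell'$ is bounded. Also $\|\hat g-g\|_\infty=O_P(n^{-1/4})$.

Compute $\hat R$ with $\delta=n^{-1/2}$ and $\underline A=1/16$, and put

$$\tilde\ell(\xi)=\int_0^\xi\{\hat R(\delta,\eta)-\hat R(\delta,0)\}\,d\eta .$$

In the notation of Lemma 3, on $I$ we have $\Psi_j(\delta,\xi)-\Psi_j(\delta,0)=O(\sqrt\delta)$ and $\mathbb E|\hat R-R|\lesssim(n\delta)^{-1/2}$. Neither bound uses C(4). Hence $\sup_I|\tilde\ell-\ell|=O_P(n^{-1/4})$.

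Let $h=C_2h_n$ and $N=\lceil C_1h^{-2}\rceil$, with constants chosen below. Define

$$V_j(t,\xi)=\int\kappa_{h^2}(t'-t)\,\mathcal F[\partial_xF_j(t',\cdot)](\xi)\,dt',\qquad\hat V_j(t,\xi)=\frac{e^{-\tilde\ell(\xi)}}n\sum_i\omega_iY_{i1}^j\kappa_{h^2}(T_i-t)e^{\mathrm i\xi Y_{i2}},$$

using the third group. Let $V$ denote $V_j(t_0,\cdot)$ or $\partial_tV_j(t_0,\cdot)$, and let $\hat V$ be its estimate. Since $1/h$ grows logarithmically, a variance bound gives $\|\hat V-V\|_{L^2(I)}=O_P(n^{-1/5})$.

Let $\Pi$ be the orthogonal projection of $L^2(I)$ on polynomials of degree at most $N$. The Legendre expansion gives $|\Pi f|\le(C/h)^N\|f\|_{L^2(I)}$ on the complex disc $|\xi|\le1/h$.

By sub-Gaussianity, $V$ is entire and its $l$-th Taylor coefficient is $O(h^{-2}(C/\sqrt l)^l)$. Let $P$ be its Taylor polynomial of degree $N$, and write

$$\Pi\hat V-V=\Pi(\hat V-V)+\Pi(V-P)-(V-P).$$

For large $C_1$ this gives

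$$\sup_{|\xi|\le1/h}|\Pi\hat V-V|\le(C/h)^N\,O_P(n^{-1/5})+Ch^{-2}\Big(\frac C{h\sqrt N}\Big)^N .$$

Choose $C_1$ so that $C/(h\sqrt N)\le1/2$. Then choose $C_2$ so that $(C/h)^N\le n^{1/10}$. The right side is now $O_P(h^M)$ for every $M$. By Cauchy's estimates, so is the derivative of $\Pi\hat V-V$ on $|\xi|\le1/(2h)$.

Replace (3.4) by

$$\hat F_j(t,x)=\operatorname{Re}\int_{-\infty}^x\mathcal F^{-1}\big[\mathcal FK(h\,\cdot)\,\Pi\hat V_j(t,\cdot)\big].$$

With $V_j$ in place of $\Pi\hat V_j$, this expression is $\mathcal KF_j$ for $K^*=K_h$. The inequalities $\|\mathcal F^{-1}f\|_1\lesssim\|f\|_{H^1}$ and $\|\mathcal F^{-1}f\|_\infty\le\|f\|_1$ give (A.10) in probability. Lemma 5 yields (3.6).

*II. Lower bound.* Use Lemma 1 with $k=C_3/h_n$, and the error law from the proof of Theorem 1(b). Let $Z(0)$ be a sum of $N=\lceil k^2\rceil$ independent variables, uniform on $[-\pi/k,\pi/k]$. Hoeffding's lemma gives C(1) for large $L$, uniformly in $k$. Moreover,

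$$\phi_0(w)=\Big(\frac{\sin(\pi w/k)}{\pi w/k}\Big)^N .$$

Both $\psi_+$ and $\psi_-$ vanish outside $[-1,1]^r$. Inside this cube, $|\phi_0(w_l)|\le(2r/(k|l|))^N$ for $l\ne0$. By (A.2) and Fourier inversion, the two conditional densities differ by $O((2r/k)^N)$ uniformly.

By Chebyshev's inequality, both densities put mass $O(n^{-2})$ outside $[-n,n]^r$. The total variation distance is therefore

$$O\big(n^r(2r/k)^N+n^{-2}\big).$$

Since $N\log(k/(2r))\sim\frac12C_3^2\log n$, this is $O(n^{-2})$ for large $C_3$. Lemma 1 supplies the separations. ∎

### Proof of the Result of Section 4

**Proof of Proposition 2.** Identity (A.4) holds in $\mathbb R^d$ with gradients, so the two error characteristic functions agree near zero. The exponential moment forces the error laws to agree. Their common characteristic function is real analytic, and hence nonzero almost everywhere. Division shows that the laws of $(X(s),X(t))$ agree for all $s$ and $t$.

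Identity (A.5) holds with the generator $\frac12\operatorname{tr}(\sigma\sigma^\top\nabla^2)+\mu\cdot\nabla$, since it uses only the continuity of paths and coefficients. Taking $f_2$ locally linear and then locally quadratic identifies $\mu$ and $\sigma\sigma^\top$ on the support. ∎
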